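\documentclass[twoside,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iG}{\int_\Gamma}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_\nu}
\newcommand{\oO}{\overline\Omega}
\newcommand{\sS}{\mathsf S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

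\title{On the global sharp interface limit of Cahn--Hilliard flows\\
with dynamic boundary conditions and moving contact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes/Cahn--Hilliard model for two fluids with different densities and viscosities, with a dynamic boundary condition for the order parameter and the generalized Navier condition for the velocity. The potential may be regular or logarithmic, and the contact angle is arbitrary in $(0,\pi)$. We let the interface width $\eps$ and the mobility $m$ tend to zero, with $m\gg\eps^{5/3}$ in three dimensions and $m\geq\eps^\alpha$, $\alpha<2$, in two. For all data of bounded energy, weak solutions subconverge, globally in time, to an oriented varifold solution of the two-phase Navier--Stokes equations with surface tension, Navier slip and Young's law. No convergence of energies and no regularity of the limit is assumed. The proof rests on a discrepancy estimate valid up to the wall and on an equipartition theorem for unbounded chemical potentials, whose exponent is optimal in three dimensions.
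\end{abstract}

\section{Introduction}

We study the limit $\eps\to0$ in the convective Cahn--Hilliard system
\begin{equation}\label{CH}
\dt\ph+u\cdot\nabla\ph=m\Delta\mu
\quad\hbox{and}\quad
\mu=-\eps\Delta\ph+\eps^{-1}W'(\ph)
\quad\hbox{in }Q:=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^N$ is bounded, $N\in\{2,3\}$, and $T>0$ is arbitrary. Here $\ph$ is the order parameter, $\mu$ the chemical potential, $\eps$ the width of the interface and $m>0$ the mobility. The velocity $u$ is that of the mixture. Following Abels, Garcke and Gr\"un \cite{AGG}, it solves
\begin{equation}\label{NS}
\dt(\varrho(\ph)u)+\dv(u\otimes j)-\dv(2\eta(\ph)Du)+\nabla\pi=\mu\nabla\ph,
\qquad \dv u=0 .
\end{equation}
The density $\varrho$ is affine, $j:=\varrho(\ph)u-\varrho'm\nabla\mu$ is the mass flux, $\eta$ is the viscosity, $Du$ the symmetric gradient and $\pi$ the pressure.

The wells of $W$ are placed at $\pm1$. The two main examples are
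\begin{equation}\label{pots}
W_{reg}(r):=\tfrac14(r^2-1)^2
\quad\hbox{and}\quad
W_{log}(r):=f(s_0r)-f(s_0),
\end{equation}
where $f(s):=(1+s)\ln(1+s)+(1-s)\ln(1-s)-cs^2$, $c>1$, and $\pm s_0$ are the minimizers of $f$.

Let $\Gamma:=\partial\Omega$ have the outward normal $\nu$. On $\Sigma:=\Gamma\times(0,T)$ we impose the conditions of Qian, Wang and Sheng \cite{QWS}, with an optional surface diffusion:
\begin{align}
&L:=\eps\dn\ph-\kappa\Delta_\Gamma\ph+\gamma'(\ph),\label{defL}\\
&\tau(\dt\ph+u\cdot\nG\ph)=-L,\qquad\dn\mu=0,\label{dyn}\\
&u\cdot\nu=0,\qquad \beta(\ph)u+(2\eta(\ph)Du\,\nu)_{\rm tan}=L\,\nG\ph .\label{gnbc}
\end{align}
Here $\gamma$ is the wall energy, $\beta$ the slip coefficient, and $\tau,\kappa\geq0$.

Colli, Gilardi and Sprekels \cite{CGS} analyzed \eqref{CH} for a given velocity and fixed $\eps$, with a dynamic boundary condition of Cahn--Hilliard type, and proposed their results as a tool for coupled problems. A central purpose of such coupled models is to describe interfaces that change topology and slide along walls. This raises the question whether they approximate the classical model \emph{in the presence of those events}. In the classical model each fluid solves the Navier--Stokes equations, the interface moves with the flow and carries surface tension, Navier's law holds on $\Gamma$, and the interface meets $\Gamma$ at Young's angle. Diffusion through the bulk is absent, so $m$ has to vanish with $\eps$.

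We answer this question in the framework of varifold solutions (Theorem~\ref{Main}). For $m=\eps^\alpha$, the result covers $0<\alpha<5/3$ if $N=3$ and $0<\alpha<2$ if $N=2$. It includes the scaling $m=\eps$, for which the limit was studied by formal asymptotics in \cite{AGG} and, with contact lines, in \cite{XDY}. If $N=2$, it also includes the value $\alpha\approx1.7$ found to be optimal in the computations of \cite{DSB}. The limit belongs to the class of oriented varifold solutions of Abels \cite{Abels}, adapted to walls. Weak--strong uniqueness for this class is known in the whole space \cite{FH} and, for right contact angles, in planar domains \cite{HM}.

We now describe the earlier work. The closest result is due to Abels and Lengeler \cite{AL}, who extend the method of Chen \cite{Chen}. They treat no-slip and Neumann conditions and $m\gg\eps$. Their limit is a varifold solution in Chen's weaker sense, in which the varifold has no orientation linking it to the normal of the interface. They also give radial examples of nonconvergence for $\alpha>3$. Convergence before the onset of singularities is known for a planar Stokes/Cahn--Hilliard system with fixed mobility \cite{AM}, and for Navier--Stokes/Allen--Cahn systems \cite{AFM,AFLM}; see \cite{LT} for a Brakke-type limit of the latter with fixed mobility. For fixed $\eps$, global weak solutions to systems of the type \eqref{CH}--\eqref{gnbc} are constructed in \cite{GGM,GGW}; see \cite{ADG} for Neumann conditions. We know of no previous rigorous global limit for \eqref{CH}--\eqref{gnbc}, nor of one for $m=\eps$ under any boundary conditions.

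The difficulty lies in the discrepancy $\frac\eps2|\nabla\ph|^2-\frac1\eps W(\ph)$. The known proofs that it vanishes use a uniform bound on $\mu$ in a Sobolev space, or on $\eps^{-1/2}\mu$ in $L^2$, together with a monotonicity formula \cite{HT,Ton,RS}. Here $\nabla\mu$ may be as large as $m^{-1/2}$, and the energy may concentrate on sets of low dimension. At a wall with a general contact angle, the vanishing of the discrepancy is taken as a hypothesis in \cite{KT}, even for critical points.

Our proof has three ingredients. First, a layer of thickness $O(\eps)$ along the wall carries no gradient energy. This follows from a Rellich identity, used as in \cite{KT}, and a weighted estimate. Second, we compare $\ph$ on balls of radius $O(\eps)$ with entire solutions, as in \cite{Chen,HT}, and observe that balls of high energy density contribute little to the jump of $\ph$. Third, negative discrepancy is an isotropic tension in an almost divergence-free stress tensor, and such a tension cannot concentrate. This principle comes from \cite{DPR,Serre}. We implement it with the heat flow, a device we recall from the work of Gennaioli and Rindler on concentrations \cite{GR}. No result of these three papers is used.

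Section~\ref{STAT} contains the assumptions and the statements. The three ingredients occupy Sections~\ref{WALL}, \ref{ORIENT} and~\ref{EQUI}. We pass to the limit in Section~\ref{CONV}, and Section~\ref{COMP} adds a consequence at the wall and an example.

\section{Statement of the problem and results}\label{STAT}

The set $\Omega$ is bounded, connected and smooth. We write $\Sp$ for the unit sphere of $\R^N$, $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\|\cdot\|_\Gamma$ for that of $L^2(\Gamma)$. Let $J:=(-b,b)$ with $1<b\leq\infty$. For some $r_0\in(0,1)$ and $c_*,C_*>0$, we assume that
\begin{align}
&W\in C^3(J),\quad W\geq0,\quad W^{-1}(0)=\{-1,1\},\quad W''(r)\geq c_*\ \hbox{ if }|r|\geq r_0,\label{W1}\\
&\lim_{r\to\pm b}W'(r)=\pm\infty,\qquad rW'(r)\geq c_*r^4-C_* .\label{W2}
\end{align}
Both potentials in \eqref{pots} are admitted. We put $P:=\sqrt{2W}$ on $[-1,1]$ and $P:=0$ elsewhere, and
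\[
\sigma:=\frac12\int_{-1}^1P,\qquad \psi(r):=-\sigma+\int_{-1}^rP,\qquad \hat r:=\max\{-1,\min\{r,1\}\}.
\]
The surface tension is $2\sigma$. The assumptions imply that $W''$ is bounded from below and that
\begin{equation}\label{W3}
(|r|-1)^2+(|r|-1)^4+|r-\psi(r)/\sigma|^2\leq cW(r)\quad\hbox{in }J .
\end{equation}
The wall is partially wetting: for some $c_0<1$ and $\theta\in(0,\pi)$,
\begin{equation}\label{gam}
\gamma\in C^1(\R),\qquad|\gamma'|\leq c_0P,\qquad\gamma(\pm1)=\mp\sigma\cos\theta .
\end{equation}
The usual choice is $\gamma=-\cos\theta\,\psi$. Furthermore,
\begin{equation}\label{coef}
\begin{split}
&\varrho\hbox{ is affine and lies between two positive constants on }J,\\
&\eta,\beta\in C^0(\R)\hbox{ are bounded},\qquad\inf\eta>0,\qquad\beta\geq0 .
\end{split}
\end{equation}
So unequal densities require $b<\infty$, as in \cite{ADG}. We fix $p=6$ if $N=3$, and any $p\in(4,\infty)$ if $N=2$. The parameters $m>0$ and $\tau,\kappa\geq0$ depend on $\eps$ and satisfy
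\begin{equation}\label{par}
m\to0,\qquad\eps^{2-2/p}/m\to0,\qquad\tau\to0,\qquad\kappa/\eps^2\to0\qquad\hbox{as }\eps\to0 .
\end{equation}

A triple $(\ph,\mu,L)\in H^1(\Omega)\times H^1(\Omega)\times L^2(\Gamma)$ is called \emph{admissible} if $W'(\ph)\in L^2(\Omega)$, $\kappa\ph_{|\Gamma}\in H^2(\Gamma)$, and \eqref{defL} and the second equation in \eqref{CH} hold. In this case $\Delta\ph\in L^2(\Omega)$ and $\dn\ph\in L^2(\Gamma)$. We set
\begin{gather*}
e_\eps(\ph):=\frac\eps2|\nabla\ph|^2+\frac{W(\ph)}\eps,\\
\mathcal E_\eps(u,\ph):=\iO\Bigl(\frac{\varrho(\ph)}2|u|^2+e_\eps(\ph)\Bigr)+\iG\Bigl(\gamma(\ph)+\frac\kappa2|\nG\ph|^2\Bigr).
\end{gather*}
Let $H_\sigma$ and $V_\sigma$ be the spaces of solenoidal fields tangent to $\Gamma$ in $L^2(\Omega)$ and $H^1(\Omega)$, respectively. A \emph{test field} is a smooth solenoidal field $v$ on $\overline Q$ that is tangent to $\Gamma$ and vanishes at $t=T$.

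We use only the following properties of a \emph{weak solution} with data $(u_0,\ph_0)$. First,
\begin{gather*}
u\in L^\infty(0,T;H_\sigma)\cap L^2(0,T;V_\sigma),\qquad\mu\in L^2(0,T;H^1(\Omega)),\qquad L\in L^2(\Sigma),\\
\ph\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*),\qquad\ph(0)=\ph_0,
\end{gather*}
and $(\ph,\mu,L)(t)$ is admissible for a.a.\ $t$. Next, for every $\zeta\in H^1(\Omega)$ and every test field $v$,
\begin{align}
&\langle\dt\ph,\zeta\rangle=\iO(\ph u-m\nabla\mu)\cdot\nabla\zeta\quad\hbox{a.e.\ in }(0,T),\label{wCH}\\
&\int_Q\bigl(2\eta(\ph)Du:Dv-\varrho(\ph)u\cdot\dt v-u\cdot(j\cdot\nabla)v\bigr)+\int_\Sigma\beta(\ph)u\cdot v-\iO\varrho(\ph_0)u_0\cdot v(0)\notag\\
&\quad=\int_Q\eps\nabla\ph\cdot(\nabla v)\nabla\ph-\int_\Sigma\Bigl(\gamma(\ph)+\frac\kappa2|\nG\ph|^2\Bigr)\dv_\Gamma v+\int_\Sigma\kappa\nG\ph\cdot(\nabla v)\nG\ph .\label{wNS}
\end{align}
The last line is $\int_Q\mu\,v\cdot\nabla\ph+\int_\Sigma L\,v\cdot\nG\ph$ after an integration by parts. Finally, for a.a.\ $t$,
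\begin{equation}\label{EI}
\mathcal E_\eps(u,\ph)(t)+\int_0^t\!\!\iO\bigl(2\eta(\ph)|Du|^2+m|\nabla\mu|^2\bigr)+\int_0^t\!\!\iG\Bigl(\beta(\ph)|u|^2+\frac{L^2}\tau\Bigr)\leq\mathcal E_\eps(u_0,\ph_0).
\end{equation}
If $\tau=0$, then $L=0$ and the term $L^2/\tau$ is omitted. The dynamic condition in \eqref{dyn} enters only through this term.

We turn to the limit problem. Let $\bar\beta$ be the affine function with $\bar\beta(\pm1)=\beta(\pm1)$.

\begin{definition}\label{Def}
A \emph{varifold solution} with data $(u_0,\chi_0,E_0)$ consists of
\begin{itemize}
\item a velocity $u\in L^\infty(0,T;H_\sigma)\cap L^2(0,T;V_\sigma)$;
\item a phase function $\chi\in C^0([0,T];L^2(\Omega))$ with values $\pm1$, bounded in $BV(\Omega)$, such that $\chi(0)=\chi_0$;
\item a wall state $\chi_\Gamma\in L^\infty(\Sigma)$ with $|\chi_\Gamma|\leq1$;
\item a bounded, weakly star measurable family of nonnegative measures $V_t$ on $\oO\times\Sp$.
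\end{itemize}
We require that $\dt\chi+\dv(\chi u)=0$ in $H^1(\Omega)^*$ and that, for every test field $v$,
\begin{align}
&\int_Q\bigl(2\eta(\chi)Du:Dv-\varrho(\chi)u\cdot(\dt v+(u\cdot\nabla)v)\bigr)+\int_\Sigma\bar\beta(\chi_\Gamma)u\cdot v-\iO\varrho(\chi_0)u_0\cdot v(0)\notag\\
&\quad=-\int_0^T\!\!\int(I-n\otimes n):\nabla v\,dV_t(x,n)\,dt+\sigma\cos\theta\int_\Sigma\chi_\Gamma\dv_\Gamma v .\label{vNS}
\end{align}
Moreover, for a.a.\ $t$ and every $\xi\in C^1(\oO)^N$,
\begin{align}
&\int\xi\cdot n\,dV_t=\sigma\iG\chi_\Gamma\,\xi\cdot\nu-\sigma\iO\chi\dv\xi,\label{compat}\\
&\iO\frac{\varrho(\chi)}2|u|^2(t)+V_t(\oO\times\Sp)-\sigma\cos\theta\iG\chi_\Gamma(t)\notag\\
&\qquad+\int_0^t\!\!\iO2\eta(\chi)|Du|^2+\int_0^t\!\!\iG\bar\beta(\chi_\Gamma)|u|^2\leq E_0 .\label{vEI}
\end{align}
\end{definition}

\begin{remark}
By \eqref{compat}, the first moment of $V_t$ is the measure $\sigma\nabla\chi+\sigma(\chi_\Gamma-\chi)\nu\,\mathcal H^{N-1}\llcorner\Gamma$. Hence the interfacial energy in \eqref{vEI} exceeds the sharp one, $\sigma|\nabla\chi|(\Omega)-\sigma\cos\theta\iG\chi$, by at least $\sigma(1-|\cos\theta|)\iG|\chi_\Gamma-\chi|$. The two are equal only if $\chi_\Gamma$ is the trace of $\chi$ and $V_t$ is $2\sigma$ times the oriented varifold of the interface. In that case \eqref{vNS} is the usual weak form of the classical problem, with the contact angle $\theta$ measured in $\{\chi=1\}$.
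\end{remark}

Our main result is the following.

\begin{theorem}\label{Main}
Assume \eqref{W1}--\eqref{W2} and \eqref{gam}--\eqref{par}. Let $(u_\eps,\ph_\eps,\mu_\eps,L_\eps)$ be weak solutions whose data satisfy
\[
u_{0,\eps}\to u_0\hbox{ weakly in }H_\sigma,\qquad\ph_{0,\eps}\to\chi_0\hbox{ in }L^1(\Omega),\qquad\mathcal E_\eps(u_{0,\eps},\ph_{0,\eps})\to E_0<\infty .
\]
Then there is a varifold solution with data $(u_0,\chi_0,E_0)$ such that, along a subsequence,
\begin{gather*}
u_\eps\to u\ \hbox{ strongly in }L^2(Q)\hbox{ and weakly in }L^2(0,T;V_\sigma),\\
\ph_\eps\to\chi\ \hbox{ in }C^0([0,T];L^2(\Omega)),\qquad\hat\ph_\eps\to\chi_\Gamma\ \hbox{ weakly star in }L^\infty(\Sigma).
\end{gather*}
Moreover,
\begin{equation}\label{convV}
\int_Qk\Bigl(x,\frac{\nabla\ph_\eps}{|\nabla\ph_\eps|},t\Bigr)\,\eps|\nabla\ph_\eps|^2\to\int_0^T\!\!\int k\,dV_t\,dt
\end{equation}
for every $k\in C^0(\oO\times\Sp\times[0,T])$ that either is even in $n$ or vanishes for $x$ near $\Gamma$.
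\end{theorem}

Every family of data with bounded energy has a subsequence as in the statement. The core of the proof is a result at fixed time.

\begin{theorem}\label{Static}
Assume \eqref{W1}--\eqref{W2} and \eqref{gam}. Let $(\ph,\mu,L)$ be admissible triples, indexed by a sequence $\eps\to0$, such that
\begin{equation}\label{hyp}
\iO e_\eps(\ph)\leq M\quad\hbox{and}\quad\eps^{1-1/p}\|\mu\|_{H^1(\Omega)}+\|L\|_\Gamma+\kappa/\eps^2\to0 .
\end{equation}
Then the following statements hold:
\begin{align}
&\iG\bigl(W(\ph)+\eps^2|\nG\ph|^2\bigr)\to0;\label{S1}\\
&\iO\Bigl(\frac\eps2|\nabla\ph|^2-\frac{W(\ph)}\eps\Bigr)^+\to0;\label{S2}\\
&\limsup\iO\bigl(\xi\cdot\nabla\psi(\ph)-\eps|\nabla\ph|\,|\xi\cdot\nabla\ph|\bigr)\leq0\quad\hbox{for every }\xi\in C^1(\oO)^N;\label{S3}\\
&\int_{\Omega'}|\nabla\ph|\,\bigl|\eps|\nabla\ph|-\sqrt{2W(\ph)}\bigr|\to0\quad\hbox{for every }\Omega'\Subset\Omega .\label{S4}
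\end{align}
\end{theorem}

\begin{remark}
The boundary dynamics affect Theorem~\ref{Static} only through $L$. So it also applies to the Cahn--Hilliard type relation $L=\lambda\mu_{|\Gamma}$ of \cite{CGS}, if $\lambda=O(\eps^{1-1/p})$.
\end{remark}

\begin{remark}
For $N=3$, the condition $\eps^{5/6}\|\mu\|_{H^1(\Omega)}\to0$ is optimal for \eqref{S4}; see Section~\ref{COMP}. We do not claim that the range \eqref{par} is optimal for Theorem~\ref{Main}, and we do not treat smaller mobilities or the double obstacle potential. The theorem asserts neither uniqueness of the limit nor a rate of convergence.
\end{remark}

In what follows, $c$ denotes positive constants that depend only on $\Omega$, $T$, the structure, the energy bound and fixed test functions. Any further dependence is shown by a subscript. The symbol $o(\cdot)$ refers to $\eps\to0$ with all other parameters fixed. The hypotheses of Theorem~\ref{Static} are in force in Sections~\ref{WALL}--\ref{EQUI}.

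\section{The layer at the wall}\label{WALL}

In this section we prove the following lemma.

\begin{lemma}\label{Wall}
The convergence \eqref{S1} holds, and for every $K>0$
\begin{equation}\label{layer}
\int_{\{\dist(x,\Gamma)\leq K\eps\}}\eps|\nabla\ph|^2\to0 .
\end{equation}
\end{lemma}

We put $A:=\eps\dn\ph$ and note that $\eps\|\mu\|_{H^1(\Omega)}\to0$. Admissibility gives
\begin{equation}\label{weak}
\iO\bigl(\eps\nabla\ph\cdot\nabla\zeta+\eps^{-1}W'(\ph)\zeta\bigr)=\iO\mu\zeta+\iG A\zeta\quad\hbox{for every }\zeta\in H^1(\Omega).
\end{equation}

\step{First estimate}
We claim that
\begin{equation}\label{estA}
\|A\|_\Gamma^2\leq2c_0^2\iG W(\ph)+o(1).
\end{equation}
Suppose first that $\kappa>0$. Let $X$ be a smooth field on $\oO$ tangent to $\Gamma$, let $\Phi_s$ be its flow, and put $\ph_s:=\ph\circ\Phi_s$ and $F(s):=\iO e_\eps(\ph_s)$. We take $\zeta=\ph_s+\ph_{-s}-2\ph$ in \eqref{weak}. Since $W''\geq-c$ and $\|\ph_{\pm s}-\ph\|\leq c|s|\,\|\nabla\ph\|$, we obtain
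\[
\iG A\zeta\leq F(s)+F(-s)-2F(0)+\frac{cs^2}\eps\|\nabla\ph\|^2-\iO\mu\zeta .
\]
A change of variables shows that $F$ is smooth with $|F''(0)|\leq cF(0)$, and that $|\iO\mu\zeta|\leq cs^2\|\mu\|_{H^1(\Omega)}\|\nabla\ph\|$. We divide by $s^2$ and let $s\to0$, using $\ph_{|\Gamma}\in H^2(\Gamma)$. As $\|\nabla\ph\|^2\leq c/\eps$, this yields
\[
\iG A\,(X\cdot\nabla)^2\ph\leq c\eps^{-2}.
\]
Now choose $X_1,\dots,X_N$ equal on $\Gamma$ to the tangential projections of the coordinate vectors. Then $\sum_i(X_i\cdot\nabla)^2=\Delta_\Gamma$ on $\Gamma$, so that $\kappa\iG A\Delta_\Gamma\ph\leq o(1)$. This last inequality is trivial if $\kappa=0$.

Multiplying \eqref{defL} by $A$ and using Young's inequality, we find that $\|A\|_\Gamma^2\leq\|L-\gamma'(\ph)\|_\Gamma^2+o(1)$. Since $\gamma'$ is bounded and $\|L\|_\Gamma\to0$, the claim follows from \eqref{gam}.

\step{Second estimate}
The stress tensor $\sS:=e_\eps(\ph)I-\eps\nabla\ph\otimes\nabla\ph$ satisfies $\dv\sS=\mu\nabla\ph$. For a smooth field $X$ with $X=\nu$ on $\Gamma$, this gives the Rellich identity
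\[
\frac1{2\eps}\iG\bigl(\eps^2|\nG\ph|^2+2W(\ph)-A^2\bigr)=\iO\sS:\nabla X+\iO\mu\,X\cdot\nabla\ph .
\]
The part involving $W$ is the divergence theorem for $W(\ph)\in W^{1,1}(\Omega)$. The part involving $\nabla\ph$ is classical for $H^2$ functions. It extends to $\ph$ by approximating the Neumann datum in $L^2(\Gamma)$, which also shows that $\nG\ph\in L^2(\Gamma)$.

After an integration by parts, the last integral is bounded by $c\|\mu\|_{H^1(\Omega)}(1+\|\ph\|_\Gamma)$, and $\ph^2\leq c(1+W(\ph))$. Together with \eqref{estA}, we obtain
\[
\iG\bigl(\eps^2|\nG\ph|^2+2(1-c_0^2)W(\ph)\bigr)\leq o(1)\Bigl(1+\iG W(\ph)\Bigr).
\]
As $c_0<1$, this proves \eqref{S1}. By \eqref{estA}, we also have $\|A\|_\Gamma\to0$.

\step{Third estimate}
Let $d\in C^\infty(\oO)$ be positive in $\Omega$, equal to $\dist(\cdot,\Gamma)$ near $\Gamma$, and such that $|\nabla d|\leq1$. Put $w_\lambda:=\exp(-\lambda d/\eps)$. The trace inequality on the surfaces parallel to $\Gamma$ gives
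\begin{equation}\label{trace}
\iO w_\lambda\leq c_\lambda\eps\quad\hbox{and}\quad\iO w_\lambda\mu^2\leq c_\lambda\eps\|\mu\|^2_{H^1(\Omega)} .
\end{equation}
Let $z:=\ph-\hat\ph$ and $\lambda:=\sqrt{c_*}$. We test \eqref{weak} by $zw_\lambda$ and use
\[
W'(\ph)z\geq c_*z^2\quad\hbox{and}\quad\lambda|z|\,|\nabla z|\leq\eps|\nabla z|^2+\frac{c_*z^2}{4\eps}.
\]
Young's inequality then gives
\begin{equation}\label{estz}
\frac1\eps\iO w_\lambda z^2\leq c\,\eps\iO w_\lambda\mu^2+c\,\|A\|_\Gamma\|z\|_\Gamma\to0 .
\end{equation}

\step{Conclusion}
There is a constant $C_1$ with $rW'(r)\geq-C_1(1-r^2)$ on $[-1,1]$. Fix $\lambda'\geq\lambda$ with $\lambda'^2\geq4C_1$, and set $w:=w_{\lambda'}$. We test \eqref{weak} by $\ph w$ and write $\ph\nabla\ph=-\frac12\nabla(1-\ph^2)$. This gives
\[
\iO\eps w|\nabla\ph|^2+\frac1\eps\iO\Bigl(w\,\ph W'(\ph)+\frac{1-\ph^2}2\,\eps^2\Delta w\Bigr)=\iO w\mu\ph+\iG A\ph+\frac{\lambda'}2\iG(1-\ph^2).
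\]
The right-hand side tends to zero by \eqref{S1}, \eqref{trace}, \eqref{estz} and $\|A\|_\Gamma\to0$.

Consider the second integrand on the left. Near $\Gamma$ and for small $\eps$ we have $2C_1w\leq\eps^2\Delta w\leq cw$. There the integrand is nonnegative if $|\ph|\leq1$, and it is at least $-cw(|z|+z^2)$ otherwise. Away from $\Gamma$, the weight $w$ is exponentially small. By \eqref{trace} and \eqref{estz}, the second term on the left is therefore at least $o(1)$. Hence $\iO\eps w|\nabla\ph|^2\to0$, which implies \eqref{layer}. \qed

\section{Discrepancy and orientation}\label{ORIENT}

Here we prove \eqref{S2} and \eqref{S3}. In this section and the next we pass to the domain $\Omega_\eps:=\eps^{-1}\Omega$ and keep the name $\ph$ for the rescaled function. With $g(x):=\eps\mu(\eps x)$, we have
\begin{equation}\label{AC}
-\Delta\ph+W'(\ph)=g\quad\hbox{in }\Omega_\eps .
\end{equation}
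In particular, $\ph\in H^2_{loc}(\Omega_\eps)$ is continuous. We set
\[
\Lambda:=\eps^{1-N},\qquad e:=\tfrac12|\nabla\ph|^2+W(\ph),\qquad Z:=W(\ph)-\tfrac12|\nabla\ph|^2 .
\]
Since $H^1(\Omega)\subset L^p(\Omega)$ and $\frac1N+\frac1p\geq\frac12$, the hypothesis \eqref{hyp} gives
\begin{equation}\label{resc}
\int e\leq M\Lambda,\qquad\int|g|^p=o(\Lambda),\qquad\int\bigl(|\nabla g|^2+\eps^2g^2\bigr)=o(\Lambda^{1-2/N}).
\end{equation}
Each integral in \eqref{S2}--\eqref{S4} is $\Lambda^{-1}$ times its rescaled version.

An \emph{entire solution} is a function $\ph_*:\R^N\to[-1,1]$ with $\Delta\ph_*=W'(\ph_*)$. Let $e_*$ and $Z_*$ be the corresponding densities. We use two theorems of Modica \cite{Mod1,Mod2}: for every entire solution, every $x$ and every $r>0$,
\begin{equation}\label{Modica}
Z_*\geq0\quad\hbox{and}\quad\frac d{dr}\Bigl(r^{1-N}\int_{B_r(x)}e_*\Bigr)\geq r^{-N}\int_{B_r(x)}Z_* .
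\end{equation}
The first inequality bounds $\nabla\ph_*$. With the second, it follows that
\begin{equation}\label{lower}
\int_{B_r(x_0)}e_*\geq c\,r^{N-1}\quad\hbox{for }r\geq1,\quad\hbox{whenever }|\ph_*(x_0)|\leq\frac{1+r_0}2 .
\end{equation}

\begin{lemma}\label{Approx}
If $\ph$ solves \eqref{AC} in $B_2$, with $\ph\in H^1(B_2)$ and $W'(\ph),g\in L^2(B_2)$, then
\begin{equation}\label{cacc}
\int_{B_1}\bigl(|\nabla\ph|^2+\ph^4\bigr)\leq c+c\int_{B_2}g^2 .
\end{equation}
Moreover, for every $R\geq1$ there is $R'\geq5R$ with the following property. If $\ph$ is such a solution in $B_{R'}$ and $\|g\|_{L^2(B_{R'})}\leq1/R'$, then some entire solution satisfies
\begin{equation}\label{close}
\sup_{B_{4R}}|\ph-\ph_*|+\int_{B_{4R}}\Bigl(\bigl||\nabla\ph|^2-|\nabla\ph_*|^2\bigr|+|W(\ph)-W(\ph_*)|\Bigr)\leq\frac1R .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be a cut-off function. Testing by $\omega^4\ph$ and using \eqref{W2}, we get \eqref{cacc}. Next, $a(r):=W'(r)+cr$ is increasing for large $c$. Testing by $\omega^2$ times truncations of $a(\ph)$, we bound $W'(\ph)$ locally in $L^2$ by the norms of $\ph$ in $H^1$ and of $g$ in $L^2$.

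If the second assertion fails, there are counterexamples $\ph_k$ with $R'=k\to\infty$. They are bounded in $H^2$ on unit balls, uniformly with respect to the center. So a subsequence converges, locally uniformly and in $H^1_{loc}$, to a bounded function $\ph_*$. By Kato's inequality, $z_k:=(|\ph_k|-1)^+$ satisfies $-\Delta z_k+c_*z_k\leq|g_k|$. Its limit is a bounded nonnegative subsolution of $-\Delta+c_*$ in $\R^N$, and hence vanishes. Thus $|\ph_*|\leq1$. Consequently $\ph_*$ is an entire solution and \eqref{close} holds for large $k$, a contradiction.
\end{proof}

Fix a large $R$, let $R'$ be given by the lemma, and put $K:=\sqrt R$. We define
\[
\cC:=\{|\ph|\leq r_0\},\qquad\cN:=\{\dist(\cdot,\cC)\leq K\},\qquad\cF:=\{\dist(\cdot,\cC\cup\partial\Omega_\eps)>K\},
\]
all as subsets of $\Omega_\eps$.

\step{Far from the transition layer}
We claim that
\begin{equation}\label{far}
\int_\cF|\nabla\ph|^2\leq\frac{c\Lambda}R+o(\Lambda).
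\end{equation}
Let $\omega:=\min\{1,(2K^{-1}\dist(\cdot,\cC\cup\partial\Omega_\eps)-1)^+\}$, and let $\delta_h$ be the difference operator with a small increment $h$. On $\supp\omega$, the values $\ph(x)$ and $\ph(x+h)$ lie in the same component of $\{|r|>r_0\}$. Hence $\delta_h(W'(\ph))\,\delta_h\ph\geq c_*|\delta_h\ph|^2$ there. We apply $\delta_h$ to \eqref{AC} and test by $\omega^2\delta_h\ph$ to find
\[
\int\omega^2|\delta_h\ph|^2\leq c\int|\nabla\omega|^2|\delta_h\ph|^2+c\int\omega^2|\delta_hg|^2 .
\]
Dividing by $|h|^2$, letting $h\to0$ and using \eqref{resc}, we obtain \eqref{far}.

\step{A covering}
Let $(\zeta_i)$ be a smooth partition of unity on $\R^N$ with $\supp\zeta_i\subset B_R(x_i)$ and $|\nabla\zeta_i|\leq c/R$. We take the centers on a lattice of mesh $R/N$, so the balls $B_{4R}(x_i)$ have bounded overlap. An index $i$ is \emph{regular} if
\[
B_{R'}(x_i)\subset\Omega_\eps\quad\hbox{and}\quad\|g\|_{L^2(B_{R'}(x_i))}\leq1/R',
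\]
and \emph{exceptional} otherwise.

The exceptional balls $B_R(x_i)$ that violate the first condition are covered by \eqref{layer}. For each of the others, \eqref{cacc} and H\"older's inequality give
\[
1+\int_{B_R(x_i)}|\nabla\ph|^2\leq c_R\int_{B_{R'}(x_i)}|g|^p .
\]
By \eqref{resc}, the number of the latter is $o(\Lambda)$, and altogether
\begin{equation}\label{exc}
\sum_{i\ \rm exceptional}\int_{\Omega_\eps}\zeta_i|\nabla\ph|^2=o(\Lambda).
\end{equation}

A regular index is \emph{active} if $B_R(x_i)$ meets $\cN$. Otherwise $B_R(x_i)\subset\cF$. For an active index, $B_{2R}(x_i)$ contains a point of $\cC$. By \eqref{close} and \eqref{lower}, we then have $\int_{B_{4R}(x_i)}e\geq1$ if $R$ is large. Hence there are at most $c\Lambda$ active indices.

\step{Proof of \eqref{S2}}
By \eqref{close} and \eqref{Modica}, we have $\int_{B_R(x_i)}Z^-\leq1/R$ for every active index. Elsewhere we use $Z^-\leq\frac12|\nabla\ph|^2$ together with \eqref{far} and \eqref{exc}. Thus $\int Z^-\leq c\Lambda/R+o(\Lambda)$. Since $R$ is arbitrary,
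\begin{equation}\label{Zminus}
\int_{\Omega_\eps}Z^-=o(\Lambda),
\end{equation}
which is \eqref{S2}.

\step{Balls of moderate density}
Put $H:=\sqrt{\ln R}$. A regular index is \emph{dense} if $\int_{B_{4R}(x_i)}e>HR^{N-1}$. We show that
\begin{equation}\label{moderate}
\int_{B_R(x_i)\cap\cN}Z^+\leq\frac cH\int_{B_{4R}(x_i)}e\quad\hbox{if $i$ is active and not dense}.
\end{equation}
Take $x_i=0$ and let $\ph_*$ be as in \eqref{close}. For $x\in B_{2R}$, the monotonicity formula in \eqref{Modica} gives
\[
\int_0^Rr^{-N}\int_{B_r(x)}Z_*\,dr\leq R^{1-N}\int_{B_{3R}}e_*\leq2H .
\]
We multiply by $e_*(x)$, integrate over $B_{2R}$, and use Fubini's theorem and $Z_*\geq0$. This yields
\[
\int_{B_R\cap\cN}Z_*(y)\Bigl(\int_0^Rr^{-N}\int_{B_r(y)}e_*\,dr\Bigr)dy\leq2H\int_{B_{2R}}e_* .
\]
If $y\in B_R\cap\cN$ and $r\geq2K$, then $B_r(y)$ contains a ball $B_{r/2}(x_0)$ to which \eqref{lower} applies. So the expression in parentheses is at least $c\ln(R/2K)\geq cH^2$. Now \eqref{moderate} follows from \eqref{close} and $\int_{B_{4R}}e\geq1$.

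\step{Proof of \eqref{S3}}
The rescaled field $\xi$ is bounded, and $|\nabla\xi|\leq c\eps\leq1/R$ for small $\eps$. The rescaled integrand $Y:=\xi\cdot\nabla\psi(\ph)-|\nabla\ph|\,|\xi\cdot\nabla\ph|$ satisfies
\[
Y\leq c\,|\nabla\ph|\bigl(P(\ph)-|\nabla\ph|\bigr)^+\leq c\min\{Z^+,|\nabla\ph|\sqrt e\,\}.
\]
We estimate $\sum_i\int\zeta_iY$ from above. The exceptional indices contribute $o(\Lambda)$, by \eqref{exc} and the Schwarz inequality. For a dense index we use $|\psi|\leq\sigma$:
\[
\int\zeta_iY\leq\int\zeta_i\,\xi\cdot\nabla\psi(\ph)=-\int\psi(\ph)\dv(\zeta_i\xi)\leq cR^{N-1}\leq\frac cH\int_{B_{4R}(x_i)}e .
\]
The remaining balls are contained in $\cN\cup\cF$, and we use \eqref{moderate} on $\cN$ and \eqref{far} on $\cF$. Therefore
\[
\int Y\leq c\,(H^{-1}+R^{-1/2})\Lambda+o(\Lambda).
\]
We divide by $\Lambda$, let $\eps\to0$, and then let $R\to\infty$. \qed

\section{Equipartition}\label{EQUI}

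This section proves \eqref{S4}. We keep $R$ fixed. Let $\omega$ be the rescaled square of a cut-off function in $C_c^\infty(\Omega)$ that equals $1$ on $\Omega'$. Then $0\leq\omega\leq1$ and $|\nabla\omega|^2\leq c\eps^2\omega$. The count of indices in Section~\ref{ORIENT} shows that
\begin{equation}\label{vol}
|\cN\cap\supp\omega|\leq c_R\Lambda .
\end{equation}
We define on $\R^N$
\[
E:=\omega e,\qquad\sS:=\omega\,(eI-\nabla\ph\otimes\nabla\ph),\qquad q:=\omega\,(Z^+1_\cN-Z^-).
\]
The eigenvalues of $eI-\nabla\ph\otimes\nabla\ph$ are $e$ and $Z$. Hence
\begin{equation}\label{cone}
\sS\geq qI,\qquad|q|\leq E,\qquad|\sS|\leq cE .
\end{equation}

It suffices to show that $\int q\leq o(\Lambda)$. Indeed, \eqref{Zminus} then gives $\int_\cN\omega|Z|=o(\Lambda)$. The rescaled integrand of \eqref{S4} is at most $2|Z|$ and at most $c|\nabla\ph|\sqrt e$. By \eqref{far}, its integral is then at most $cR^{-1/2}\Lambda+o(\Lambda)$, and $R$ is arbitrary.

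Suppose, on the contrary, that along a subsequence
\begin{equation}\label{absurd}
\int q\geq2\vartheta M\Lambda\quad\hbox{for some }\vartheta\in(0,\tfrac12).
\end{equation}
In this section only, $F_t:=e^{t\Delta}F$ denotes the heat flow in $\R^N$. It preserves \eqref{cone}, and $E_t>0$ for $t>0$. We put $a_t:=q_t/E_t\in[-1,1]$. If $|F|\leq cE$, then
\[
\frac d{dt}\int\frac{F_t^2}{E_t}=-2\int E_t\Bigl|\nabla\frac{F_t}{E_t}\Bigr|^2 .
\]
The integrations by parts here and below are justified by the Gaussian decay of the heat kernel. It follows that
\begin{equation}\label{diss}
\int_0^\infty\!\!\int E_t\Bigl(|\nabla a_t|^2+\Bigl|\nabla\frac{\sS_t}{E_t}\Bigr|^2\Bigr)dt\leq c\Lambda .
\end{equation}
Fix $\delta\in(0,\frac12)$ and set $t_*:=(M\Lambda/\delta^2)^{2/N}$, so that $E_{t_*}\leq\delta^2$ everywhere.

\step{The divergence of the stress}
We claim that
\begin{equation}\label{source}
\int_0^{t_*}\!\!\int_{\{E_t\geq\delta^2\}}\frac{|\dv\sS_t|^2}{E_t}\,dt=o(\Lambda).
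\end{equation}
By \eqref{AC}, we have $\dv\sS=\nabla(\omega g\ph)+k$, where
\[
k:=-\ph\nabla(\omega g)+(eI-\nabla\ph\otimes\nabla\ph)\nabla\omega .
\]
Since $\ph^2\leq c(1+e)$, we have $|k|^2\leq c(1+E)\ell$, where $\ell:=(|\nabla g|^2+\eps^2g^2+\eps^2e)1_{\Omega_\eps}$. The Schwarz inequality gives $|k_t|^2\leq c(1+E_t)\ell_t$. So the contribution of $k$ to \eqref{source} is at most
\[
c\,\delta^{-2}t_*\int\ell\leq c_\delta\Lambda^{2/N}\bigl(o(\Lambda^{1-2/N})+\eps^2\Lambda\bigr)=o(\Lambda).
\]

Next, we split $\omega g\ph=\omega g\hat\ph+\omega g(\ph-\hat\ph)$. By \eqref{resc} and \eqref{W3}, each of the two summands $F$ satisfies $\int|F|^s=o(\Lambda)$ for some $s\in(2,\infty)$. For the first we take $s=p$, and for the second $\frac1s=\frac1p+\frac14$.

By the weak type inequality for the maximal function, the set $U:=\{\sup_tE_t\geq\delta^2\}$ has measure at most $c_\delta\Lambda$. The square function $F\mapsto(\int_0^\infty|\nabla F_t|^2dt)^{1/2}$ is bounded in $L^s(\R^N)$; see \cite[Ch.~I]{Stein} for both facts. Hence
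\[
\int_0^\infty\!\!\int_U|\nabla F_t|^2\,dt\leq c\,|U|^{1-2/s}\|F\|_{L^s}^2=o(\Lambda),
\]
and \eqref{source} is proved.

\step{An almost monotone quantity}
Let $h(a):=((a-\vartheta)^+)^3$. Choose a smooth function $G:\R\to[0,1]$ such that
\[
G=1\hbox{ on }(-\infty,2\ln\delta],\qquad G=0\hbox{ on }[\ln\delta,\infty),\qquad|G'|+|G''|\leq c/|\ln\delta| .
\]
We set
\[
\Psi(t):=\int E_t\,h(a_t)\,G(\ln E_t).
\]
The integrand is a Lipschitz function of $(q_t,E_t)$ on the cone $\{|q|\leq E\}$. So $\Psi$ is continuous at $t=0$. For $t>0$, omitting the subscript $t$, we have
\[
\Psi'=-\int\Bigl(E\,h''G\,|\nabla a|^2+2h'G'\,\nabla a\cdot\nabla E+h\,(G'+G'')\frac{|\nabla E|^2}E\Bigr).
\]
The first term of the integrand is nonnegative. The other two vanish unless $a\geq\vartheta$ and $E\geq\delta^2$. Where $a\geq\vartheta$, we have $\sS/E\geq\vartheta I$, whence
\[
\vartheta|\nabla E|\leq\Bigl|\frac\sS E\nabla E\Bigr|\leq|\dv\sS|+E\Bigl|\dv\frac\sS E\Bigr| .
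\]
By \eqref{diss} and \eqref{source}, we infer that
\begin{equation}\label{mono}
\Psi(t_*)\leq\Psi(0)+\frac{c_\vartheta\Lambda}{|\ln\delta|}+o(\Lambda).
\end{equation}

\step{Conclusion}
At $t=0$, the integrand of $\Psi$ vanishes outside $\cN\cap\supp\omega\cap\{E\leq\delta\}$. So $\Psi(0)\leq c_R\delta\Lambda$ by \eqref{vol}.

At $t=t_*$ we have $G=1$. The heat flow preserves $\int q$ and $\int E$, and $2\vartheta M\Lambda\leq\int q\leq\int E\leq M\Lambda$. Jensen's inequality thus gives
\[
\Psi(t_*)\geq h\Bigl(\frac{\int q}{\int E}\Bigr)\int E\geq2\vartheta^4M\Lambda .
\]
Dividing \eqref{mono} by $\Lambda$ and letting $\eps\to0$, we find that $2\vartheta^4M\leq c_R\delta+c_\vartheta/|\ln\delta|$. This is false for small $\delta$. Hence \eqref{absurd} is impossible, and the proof of Theorem~\ref{Static} is complete. \qed

\section{Convergence}\label{CONV}

We now prove Theorem~\ref{Main}. We return to the original variables and pass to subsequences without further mention.

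\step{First a priori estimate}
Since $\gamma$ is bounded, \eqref{EI} and Korn's inequality give
\begin{equation}\label{apriori}
\begin{split}
&\|u_\eps\|_{L^\infty(0,T;H_\sigma)\cap L^2(0,T;V_\sigma)}+\mathop{\rm ess\,sup}_{(0,T)}\Bigl(\iO e_\eps(\ph_\eps)+\kappa\|\nG\ph_\eps\|_\Gamma^2\Bigr)\leq c,\\
&m\int_Q|\nabla\mu_\eps|^2\leq c,\qquad\int_\Sigma L_\eps^2\leq c\tau .
\end{split}
\end{equation}

\step{Second a priori estimate}
Fix $\omega\in C_c^\infty(\Omega)$ with $\omega\geq0$ and $\omega\not\equiv0$, and $k\in C_c^\infty(J;[0,1])$ with $k(\pm1)=1$. Then $|kW'|+(1-k)\leq c\sqrt W$. Testing \eqref{weak} by $\omega k(\ph_\eps)$, we find that
\[
\Bigl|\iO\mu_\eps\,\omega k(\ph_\eps)\Bigr|\leq c\eps^{-1/2},\quad\hbox{while}\quad\iO\omega k(\ph_\eps)\geq\iO\omega-c\eps^{1/2}.
\]
Poincar\'e's inequality yields $\|\mu_\eps\|_{H^1(\Omega)}\leq c(\eps^{-1/2}+\|\nabla\mu_\eps\|)$. By \eqref{apriori} and \eqref{par}, it follows that
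\[
\eps^{1-1/p}\|\mu_\eps\|_{H^1(\Omega)}+\|L_\eps\|_\Gamma\to0\quad\hbox{in }L^2(0,T).
\]
So, along a subsequence, \emph{Theorem~\ref{Static} applies at almost every time}. The integrals in \eqref{S2}--\eqref{S4} are uniformly bounded by \eqref{apriori}. These three statements may therefore be integrated in time.

\step{Compactness}
By \eqref{apriori}, the functions $\psi(\ph_\eps(t))$ are bounded in $W^{1,1}(\Omega)\cap L^\infty(\Omega)$, uniformly in $t$. By \eqref{W3}, we have $\|\ph_\eps-\psi(\ph_\eps)/\sigma\|\leq c\eps^{1/2}$, and $\ph_\eps$ is bounded in $L^\infty(0,T;L^4(\Omega))$. Then \eqref{wCH} bounds $\dt\ph_\eps$ in $L^2(0,T;H^1(\Omega)^*)$.

The Ascoli theorem and the compactness of the set of values $\psi(\ph_\eps(t))$ in $L^2(\Omega)$ now give $\ph_\eps\to\chi$ and $\psi(\ph_\eps)\to\sigma\chi$ in $C^0([0,T];L^2(\Omega))$. The limit $\chi$ has the properties required in Definition~\ref{Def}.

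For the velocity we argue as in \cite{ADG,AL}. Let $u$ be the weak limit of $u_\eps$, and let $\mathbb P$ be the projection onto $H_\sigma$. By \eqref{wNS} and \eqref{apriori}, the functions $\dt\mathbb P(\varrho(\ph_\eps)u_\eps)$ are bounded in $L^1(0,T;(V_\sigma\cap H^3)^*)$. By the Aubin--Lions--Simon lemma \cite[Cor.~4]{Simon}, $\mathbb P(\varrho(\ph_\eps)u_\eps)$ converges strongly in $L^2(0,T;V_\sigma^*)$. Pairing with $u_\eps$, we obtain
\[
\int_Q\varrho(\ph_\eps)|u_\eps|^2\to\int_Q\varrho(\chi)|u|^2 .
\]
Hence $u_\eps\to u$ strongly in $L^2(Q)$ and, by interpolation, in $L^2(\Sigma)$. Since $m\nabla\mu_\eps\to0$ in $L^2(Q)$, the transport equation for $\chi$ follows from \eqref{wCH}.

\step{The wall state}
Let $\chi_\Gamma$ be the weak star limit of $\hat\ph_\eps$ in $L^\infty(\Sigma)$. By \eqref{S1}, we have $|\ph_\eps|\to1$ in measure on $\Sigma$. So any bounded continuous function of $\ph_\eps$ may be replaced in the limit by the affine function of $\hat\ph_\eps$ that has the same values at $\pm1$. In particular, weakly star in $L^\infty(\Sigma)$,
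\begin{equation}\label{walllim}
\psi(\ph_\eps)\to\sigma\chi_\Gamma,\qquad\gamma(\ph_\eps)\to-\sigma\cos\theta\,\chi_\Gamma,\qquad\beta(\ph_\eps)\to\bar\beta(\chi_\Gamma).
\end{equation}
Moreover, \eqref{S1}, \eqref{par} and dominated convergence give $\kappa\int_\Sigma|\nG\ph_\eps|^2\to0$.

\step{The varifold}
The left-hand side of \eqref{convV} defines bounded measures on $\oO\times\Sp\times[0,T]$, whose time marginals are at most $c\,dt$. Let $\tilde V$ be their weak star limit. For $\xi\in C^1(\overline Q)^N$, we have by \eqref{walllim}
\[
\mathcal J(\xi):=\sigma\int_\Sigma\chi_\Gamma\,\xi\cdot\nu-\sigma\int_Q\chi\dv\xi=\lim\int_Q\xi\cdot\nabla\psi(\ph_\eps).
\]
Applying \eqref{S3} to $\pm\xi$, we obtain
\[
|\mathcal J(\xi)|\leq\int|\xi\cdot n|\,d\tilde V .
\]
Thus $\xi\cdot n\mapsto\mathcal J(\xi)$ is a well-defined functional of norm at most $1$ on a subspace of $L^1(\tilde V)$. The Hahn--Banach theorem provides $\phi\in L^\infty(\tilde V)$ such that
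\begin{equation}\label{HB}
|\phi|\leq1\quad\hbox{and}\quad\mathcal J(\xi)=\int\phi\,\xi\cdot n\,d\tilde V\quad\hbox{for every }\xi .
\end{equation}

We may take $\phi=1$ for $x\in\Omega$. Indeed, $\sqrt{2W(\ph_\eps)}\nabla\ph_\eps-\nabla\psi(\ph_\eps)$ is the gradient of a function bounded by $cW(\ph_\eps)$, which tends to zero in $L^1(Q)$. So \eqref{S4} shows that $\mathcal J(\xi)=\int\xi\cdot n\,d\tilde V$ whenever $\xi$ vanishes near $\Gamma$. Hence redefining $\phi:=1$ for $x\in\Omega$ preserves \eqref{HB}.

Let $\iota$ be the map $n\mapsto-n$, and define
\[
V:=\frac{1+\phi}2\,\tilde V+\iota_\#\Bigl(\frac{1-\phi}2\,\tilde V\Bigr).
\]
This measure is nonnegative and has the form $V_t\,dt$ with $V_t$ bounded. It agrees with $\tilde V$ over $\Omega$, and also on functions that are even in $n$. This proves \eqref{convV}. Its first moment is $\mathcal J$ by \eqref{HB}, which proves \eqref{compat}.

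\step{Conclusion}
For a test field $v$ we have $\dv v=0$, so that
\[
\int_Q\eps\nabla\ph_\eps\cdot(\nabla v)\nabla\ph_\eps\to\int n\cdot(\nabla v)n\,dV=-\int(I-n\otimes n):\nabla v\,dV .
\]
The other terms of \eqref{wNS} converge by the previous steps. This gives \eqref{vNS}.

Finally, we multiply \eqref{EI} by a continuous function $\zeta(t)\geq0$ and integrate in time. By \eqref{S2},
\[
\int_0^T\zeta(t)\,V_t(\oO\times\Sp)\,dt=\lim\int_Q\zeta\,\eps|\nabla\ph_\eps|^2\leq\liminf\int_Q\zeta\,e_\eps(\ph_\eps).
\]
The kinetic energy, the wall energy and the slip dissipation converge, and the viscous dissipation is lower semicontinuous. The remaining terms on the left of \eqref{EI} are nonnegative. Since $\zeta$ is arbitrary, \eqref{vEI} holds for a.a.\ $t$. \qed

\section{Complements}\label{COMP}

\step{Equipartition at the wall}
In the setting of Theorem~\ref{Static}, assume in addition that $\mu$ is bounded in $H^1(\Omega)$. This is the case for critical points with bounded Lagrange multipliers. Put $Z_\eps:=\frac1\eps W(\ph)-\frac\eps2|\nabla\ph|^2$. We show that \emph{no weak star limit of $|Z_\eps|\,dx$ on $\oO$ gives mass to $\Gamma$}.

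Let $d$ and $\sS$ be as in Section~\ref{WALL}, and let $\sS_0$ be a weak star limit of $\sS$ along the same subsequence. Put $X_\delta:=\delta k(d/\delta)\nabla d$, where $k\in C_c^\infty([0,1))$, $k(0)=0$ and $k'(0)=1$. Since $X_\delta=0$ on $\Gamma$,
\[
\Bigl|\iO\sS:\nabla X_\delta\Bigr|=\Bigl|\iO\ph\dv(\mu X_\delta)\Bigr|\leq c\,\delta^{1/4}\|\ph\|_{L^4(\Omega)}\|\mu\|_{H^1(\Omega)}\leq c\,\delta^{1/4}.
\]
The matrices $\nabla X_\delta$ are bounded and converge pointwise to $1_\Gamma\,\nu\otimes\nu$ as $\delta\to0$. Letting $\eps\to0$ and then $\delta\to0$, we get $\iG\nu\otimes\nu:d\sS_0=0$. Near $\Gamma$ we have $|Z_\eps|\leq\nabla d\cdot\sS\nabla d+2Z_\eps^-$, so the assertion follows from \eqref{S2}.

\step{Optimality of the exponent in \eqref{S4}}
Let $N=3$, $W=W_{reg}$ and $r_1=1/2$. Then $W''(r_1)=-1/4$ and $W'''(r_1)\neq0$. Consider the equation $-U''+W'(U)=W'(r)$, with parameter $r$, for even $4\pi$-periodic functions $U$. At $r=r_1$, the linearization along the constant solutions $U=r$ has the simple kernel spanned by $\cos(y/2)$. The Crandall--Rabinowitz theorem \cite{CR} gives a smooth branch of solutions $(U_s,r(s))$ with $U_s(y)=r_1+s\cos(y/2)+O(s^2)$.

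Assume that $0\in\Omega$. Fix a small function $s\in C_c^\infty(B_1)$, $s\not\equiv0$, and a smooth function $a$ with $a=0$ in $B_1$ and $a=1-r_1$ outside $B_2$. With $\ell:=\eps^{1/3}$, define
\[
\ph(x):=U_{s(x/\ell)}(x_1/\eps)+a(x/\ell),
\]
and let $\mu$ be given by \eqref{CH}. Outside $B_{2\ell}$ we have $\ph=1$ and $\mu=0$, so $L=0$. Inside $B_{2\ell}$, direct differentiation gives $|\eps\mu|\leq c$ and $|\nabla(\eps\mu)|\leq c/\ell$. Therefore
\[
\iO e_\eps(\ph)\leq c\,\ell^3/\eps=c\quad\hbox{and}\quad\|\mu\|^2_{H^1(\Omega)}\leq c\,\ell/\eps^2=c\,\eps^{-5/3}.
\]
On the other hand, $\eps|\nabla\ph|$ is small in $B_\ell$, while $W(\ph)$ is close to $W(r_1)>0$ there. So the integral in \eqref{S4} over $B_\ell$ is at least $c\int_{B_\ell}|\nabla\ph|$, which is bounded away from zero. Hence \eqref{S4} can fail if $\eps^{5/6}\|\mu\|_{H^1(\Omega)}$ is only bounded.

\end{document}
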